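# The Minimal Holographic $k$-string: Sharp Tension Bound, Uniqueness and Lüscher Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-strings as probe branes in the Maldacena–Núñez and Maldacena–Nastase backgrounds, without assuming spherical symmetry or placing the brane at the tip. We prove that every D3-brane configuration of $N$-ality $k$ has energy per unit length at least that of the sine law, with equality only for the Herzog–Klebanov sphere. We also prove that neither background admits a static D5-brane string with purely electric flux and compact cross-section. This excludes the proposed D5-brane tension law for the symmetric representation. Finally, we obtain the complete bosonic and fermionic spectrum of the minimal string in closed form. In $d$ spacetime dimensions its Lüscher term counts $d+1$ bosons and $d-2$ Majorana fermions, contrary to a previously proposed universal formula.

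## 1 Introduction

Gauge/gravity duality turns questions about confining flux tubes into variational problems for strings and branes. Two of the simplest confining geometries are produced by wrapped D5-branes. The Maldacena–Núñez (MN) background [1] is dual to a gauge theory in $d=4$, and the Maldacena–Nastase (MNa) background [2] to one in $d=3$.

A $k$-string is a flux tube carrying $k$ units of $\mathbb Z_N$ charge. Herzog and Klebanov [3], building on Bachas, Douglas and Schweigert [4], described it as a D3-brane on a round $S^2$ inside the $S^3$ at the tip of the geometry. Minimizing over the radius of this sphere gives

$$T_k=T_F\,\frac N\pi\,\sin\frac{\pi k}{N},\qquad T_F=\frac{e^{\Phi_0}}{2\pi\alpha'} .\tag{1.1}$$

Linear stability within the $S^3$ was shown in [4], and related spherically symmetric branes were studied in [5,6]. The $k$-string is not BPS, so supersymmetry does not exclude a lighter brane of another shape. We know of no earlier argument that does.

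In $\mathcal N=4$ Yang–Mills theory, antisymmetric and symmetric sources correspond to branes of different dimension [7]. Guided by this, Button, Lee, Pando Zayas, Rodgers and Stiffler [8] proposed that a D5-brane with electric flux in MN or MNa is the symmetric $k$-string, with tension proportional to $k(N-k)/\sqrt{k^2+(N-k)^2}$. Following [9], they also proposed the universal Lüscher term $-(d+p-3)\pi/24L$ for a D$p$-brane.

Here we treat the tension and the Lüscher term in the full geometries. We work at large $N$ with $k/N$ fixed, using the abelian Born–Infeld and Chern–Simons probe action. There are three results.

1. The tension (1.1) is the global minimum over all D3-brane configurations of $N$-ality $k$. Their topology, position, flux and time dependence are arbitrary.
2. Among static D3- and D5-brane strings with electric flux and compact connected cross-section, the Herzog–Klebanov sphere is the only stable one. There are no D5-brane solutions at all.
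3. All fluctuation masses of this string, bosonic and fermionic, are explicit and independent of $k$. They give a Lüscher term different from that of [8].

Sections 2, 3 and 4 establish these results in turn, and section 5 concludes. The appendix proves the inequalities on the background functions that we need. No numerical input is used, although the MNa solution is not known in closed form.

## 2 The Classical D3-brane in the MN/MNa Backgrounds

### 2.1 The backgrounds

We set $N\alpha'=1$ and $r=6-d$. Both solutions have the form

$$ds^2=e^{\Phi}\,(dx_d^2+ds_Y^2),\qquad F_3=H,\qquad ds_Y^2=d\rho^2+f^af^a+e^ae^a ,\tag{2.1}$$

with $Y=\mathbb R^{r+1}\times S^3$. A point of $Y$ is $(y=\rho n,\ g)$, where $n$ and $g$ are unit quaternions, and $n$ is imaginary for MN. In the gauge regular at $\rho=0$, the triplets of one-forms are

$$\theta=g^{-1}dg,\qquad f=R\,n^{-1}dn,\qquad B=uf,\qquad e=\theta-B .$$

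The solution is specified by $R(\rho)$, $w(\rho)$ and $\Phi(\rho)$. We abbreviate

$$W=e^{\Phi-\Phi_0},\quad b=\frac{R'}R,\quad u=\frac{1-w}{2R},\quad s=-\frac{w'}{2R},\quad \kappa=\frac{1-w^2}{2R^2},\quad h=\frac{(1-w)^2(2+w)}{2R^3}.$$

With $\beta=B^a\wedge\theta^a=u\,f^a\wedge e^a$, the three-form is

$$H=2\theta^{123}-d\beta=2e^{123}-s\,d\rho\wedge f^a\wedge e^a+\tfrac{\kappa}{2}\epsilon_{abc}f^a\wedge f^b\wedge e^c+h\,f^{123}.\tag{2.2}$$

The last term vanishes identically for MN, where

$$w=\frac{2\rho}{\sinh2\rho},\qquad R^2=\rho^2(1-\zeta^2),\qquad W^2=\frac{\sinh 2\rho}{2R},\qquad \zeta\equiv\coth2\rho-\frac1{2\rho}.\tag{2.3}$$

The MNa functions solve the first-order system (A.3). Near the tip $W=1+\frac12m_0^2\rho^2+\dots$, with

$$\text{MN}:\ m_0^2=\tfrac89,\ \ w=1-\tfrac23\rho^2+\dots,\qquad\quad \text{MNa}:\ m_0^2=\tfrac7{12},\ \ w=1-\tfrac13\rho^2+\dots\tag{2.4}$$

The appendix shows that in both backgrounds, for all $\rho>0$,

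$$W>1+u^2,\qquad W^2>1+ru^2,\tag{2.5}$$

$$\Phi'>0,\qquad b>0,\qquad s^2<\Phi' b .\tag{2.6}$$

### 2.2 The D3-brane action and $N$-ality

The D3-brane action, including its fermions, is invariant under S-duality [10]. As in [3], we use the dual variables:

$$S=-\tau\int d^4\xi\;W\sqrt{-\det\mathcal M},\qquad \mathcal M=G+\mathcal F,\qquad d\mathcal F=H,\qquad \tau=\frac{NT_F}{4\pi^2}.\tag{2.7}$$

Here $G$ is the pullback of $dx_d^2+ds_Y^2$.

Let $x\equiv x^1$ have period $L$, and let $x_\perp$ denote the other $d-2$ spatial coordinates. At a given time the brane is a closed, oriented, smoothly immersed three-manifold $\Sigma$, possibly disconnected. For almost every $x$ its slice $M$ is a closed surface. This surface bounds a chain $\mathcal B$, since $H_2(Y)=0$. Flux quantization reads

$$\int_{\mathcal B}H-\int_M\mathcal F=\frac{4\pi^2k}{N},\qquad k\in\mathbb Z .\tag{2.8}$$

Changing $\mathcal B$ shifts $k$ by a multiple of $N$. Because $d\mathcal F=H$, the class of $k$ modulo $N$ is the same for every slice. It is the $N$-ality.

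### 2.3 The tension bound

**Theorem 1.** *Every such configuration with $N$-ality $0<k<N$ has energy $\mathcal E\ge T_kL$. Equality holds only for a straight static brane whose slice is a single round sphere at $\rho=0$, of polar angle $\psi_k=\pi k/N$ and with uniform flux.*

We first reduce to a slice, then project the slice to the tip, and finally apply the isoperimetric inequality there.

*Reduction to a slice.* Choose the worldvolume time flow normal to $\Sigma$. Let $v$ be the velocity, $\varepsilon_i=\mathcal F_{0i}$, and $\mathcal M_3$ the spatial block of $\mathcal M$. The energy of (2.7) is

$$\mathcal E=\tau\int_\Sigma\frac{W\sqrt{\det\mathcal M_3}}{\sqrt{1-v^2-\varepsilon\,\mathcal M_3^{-1}\varepsilon}}\ \ge\ \tau\int_\Sigma W\sqrt{1+|\mathcal F|_\Sigma^2}\;d\mathrm{vol}.$$

The inequality holds because the symmetric part of $\mathcal M_3^{-1}$ is positive. Let $X_1,X_2$ be an oriented orthonormal frame of $M$, and put $q=-\mathcal F(X_1,X_2)$. Since $|\nabla x|\le1$, the coarea formula gives

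$$\mathcal E\ge\tau\int_0^Ldx\int_MW\sqrt{1+q^2}\;dA .\tag{2.9}$$

*Projection to the tip.* Let $\Pi$ be the projection to $g\in S^3$, and let $J$ be its area Jacobian on $M$:

$$J^2=\sum_{a<b}(\theta^a\wedge\theta^b)(X_1,X_2)^2 .$$

This projection can increase areas, and it changes the enclosed flux by $\int_M\beta$. The growth of the dilaton compensates for both effects at once.

To see this, rotate the triplets at a given point so that the $f^a$ are mutually orthogonal, $r$ of them having unit norm and any other vanishing. The three forms $\theta^a\wedge\theta^b$ are then mutually orthogonal, with norm at most $1+u^2$. They are also orthogonal to $\beta$, which contains only terms $f^a\wedge e^a$ with equal indices. Moreover $|\beta|^2=ru^2$.

Write $\beta_M=\beta(X_1,X_2)$. Bessel's inequality and (2.5) give, for $\rho>0$,

$$\frac{J^2}{W^2}+\frac{\beta_M^2}{W^2-1}<1 .$$

By the Cauchy–Schwarz inequality, $(q-\beta_M)^2\le W^2\big[q^2+\beta_M^2/(W^2-1)\big]$. Therefore

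$$(q-\beta_M)^2+J^2\le W^2(1+q^2),\tag{2.10}$$

with strict inequality for $\rho>0$. At $\rho=0$ it holds because $\beta=0$ and $J\le1$. Integrating and using the triangle inequality in $\mathbb R^2$,

$$\int_MW\sqrt{1+q^2}\,dA\ge\sqrt{Q^2+A^2},\qquad Q=\int_M(q-\beta_M)\,dA,\quad A=\int_MJ\,dA .\tag{2.11}$$

By (2.2), the condition (2.8) becomes $Q+2V=4\pi\psi_k$, where $V=\int_{\mathcal B}\theta^{123}$.

*The isoperimetric step.* Define $\psi\in\mathbb R$ and a function $I$ of period $2\pi^2$ by

$$V=2\pi(\psi-\sin\psi\cos\psi),\qquad I(V)=4\pi\sin^2\psi .$$

The isoperimetric inequality on $S^3$ states that a set of volume $V$ has perimeter at least $I(V)$, with equality only for geodesic balls [11]. On one period $I$ is symmetric and strictly concave, since $I'=2\cot\psi$. It is thus a concave increasing function of the distance from $V$ to $2\pi^2\mathbb Z$, and so it is subadditive.

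The chain $\Pi(\mathcal B)$ defines an integer-valued multiplicity $m$ on $S^3$. Its integral is $V$, and its total variation is at most $A$. Summing over the level sets $\{m\ge i\}$,

$$A\ \ge\ \sum_i\mathrm{Per}\{m\ge i\}\ \ge\ \sum_iI\big(\mathrm{vol}\{m\ge i\}\big)\ \ge\ I(V).\tag{2.12}$$

With $\Delta=\psi_k-\psi$ we have $Q=4\pi(\Delta+\sin\psi\cos\psi)$. Hence

$$\frac{Q^2+A^2}{16\pi^2}\ \ge\ \sin^2\psi+\Delta\sin2\psi+\Delta^2\ \ge\ \sin^2(\psi+\Delta)=\sin^2\psi_k .\tag{2.13}$$

For the second inequality, note that the difference of its two sides vanishes at $\Delta=0$ together with its first $\Delta$-derivative. Its second derivative is $4\sin^2(\psi+\Delta)\geq 0$. Combining (2.9), (2.11) and (2.13) gives $\mathcal E\ge4\pi\tau L\sin\psi_k=T_kL$.

*The case of equality.* Equality in (2.9) requires $v=\varepsilon=0$ and $|\nabla x|=1$, so the brane is straight and at rest. Equality in (2.10) and (2.11) requires $\rho=0$, locally constant $x_\perp$, and constant $q$. Equality in (2.13) requires $\Delta=0$. By strict concavity, (2.12) then allows only one nontrivial level set, a ball whose boundary is covered once. This configuration attains the bound. ∎

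## 3 Tensions in Higher Representations

A string in a higher representation could still be a local minimum with tension above $T_k$, or a brane of another dimension. To decide this we classify the stationary configurations.

We return to the original duality frame. An *electric string* is a brane $\mathbb R^{1,1}\times M$ whose only worldvolume flux is

$$2\pi\alpha'F=e^{\Phi_0}E\;dt\wedge dx .$$

Here $M$ is any closed, connected, oriented manifold immersed in $\mathbb R^{d-2}\times Y$. The Bianchi identity makes $E$ constant, and we require $|E|<W$ on $M$. This is the type of flux used in [8].

**Theorem 2.** *In both backgrounds:*

*(a) If an electric D3-brane string solves the equations of motion, then $M$ is a surface of constant mean curvature in the $S^3$ at the tip. If it is also a local minimum of the energy, it is the sphere of Theorem 1.*

*(b) No electric D5-brane string solves the equations of motion.*

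Up to constant factors, the actions per unit worldsheet area are

$$I_3=\int_M\sqrt{W^2-E^2}-E\int_{\mathcal B}H,\qquad I_5=\int_MW\sqrt{W^2-E^2}\mp\int_{\mathcal B}W^2\,d^{d-2}x_\perp\wedge *_YH ,\tag{3.1}$$

where $\partial\mathcal B=M$. The last term is the coupling to $C_6$. The coupling $F\wedge F\wedge C_2$ vanishes for this flux.

The proof is a scaling argument in the spirit of Derrick [12]. We vary the embedding at fixed $E$ along the smooth vector field $\rho\,\partial_\rho$, for which

$$\tfrac12\,\mathcal L_{\rho\partial_\rho}ds_Y^2=d\rho^2+\rho\,(b\,f\cdot f-s\,f\cdot e).\tag{3.2}$$

Let $X_i$ be an orthonormal frame of $M$. We write $f_i=f(X_i)$, $e_i=e(X_i)$ and $Z=W/\sqrt{W^2-E^2}\ge1$.

### 3.1 D3-branes

Put $q=E/\sqrt{W^2-E^2}$, so that $Z^2=1+q^2$. Dropping the nonnegative $d\rho^2$ term in (3.2), we find

$$\delta I_3\ge\int_M\rho\sqrt{W^2-E^2}\,\Big[\Phi'Z^2+b\big(|f_1|^2+|f_2|^2\big)-s\,f_1\cdot(e_1-qe_2)-s\,f_2\cdot(e_2+qe_1)\Big].$$

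The vectors $X_1-qX_2$ and $X_2+qX_1$ have length $Z$. Completing the squares in $f_1$ and $f_2$ bounds the bracket below by $Z^2(\Phi'-s^2/2b)$. This is positive for $\rho>0$ by (2.6), so a solution lies entirely at $\rho=0$.

Rescaling $x_\perp$ next gives $\int_M|\nabla x_\perp|^2=0$, so $M$ lies in a single $S^3$. There $I_3=\sqrt{1-E^2}\,A-2EV$, whose critical points have constant mean curvature $q$.

At fixed $k$, a surface in this $S^3$ with uniform flux has energy $\tau L\sqrt{A^2+(4\pi\psi_k-2V)^2}$. A local minimum must therefore minimize area locally at fixed volume. Barbosa, do Carmo and Eschenburg [13] proved that a closed immersed hypersurface of constant mean curvature in a round sphere is a geodesic sphere if it is stable under volume-preserving variations. For a sphere of polar angle $\psi$ we have $q=\cot\psi$, and (2.8) gives $\psi=\psi_k$. This proves (a).

### 3.2 D5-branes

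For MNa we again use $\rho\partial_\rho$. For MN we use $\rho\partial_\rho+\frac12x_\perp\!\cdot\partial_\perp$. In both cases the $C_6$ term varies by $\mp\int_M\rho W^2\,d^{d-2}x_\perp\wedge\chi$, where $\chi$ is an $r$-form on $Y$.

For MNa, (2.2) gives

$$\chi=\iota_{\partial_\rho}{*_YH}=\pm2f^{123}\pm\tfrac\kappa2\epsilon_{abc}f^a\wedge e^b\wedge e^c\pm h\,e^{123},$$

with signs that we will not need. For MN, define $e_\parallel=n\cdot e$, $\omega_f=\frac12n\cdot f\times f$ and $\omega_e=\frac12n\cdot e\times e$. The potential (A.2) gives, up to an overall sign,

$$\chi=A_1\,\omega_f+A_2\,\omega_e-\frac{\zeta^2}{\rho}\,d\rho\wedge e_\parallel,\qquad A_1=2+\frac\zeta\rho,\quad A_2=\kappa+\frac\zeta\rho .$$

Choose the frame so that $X_1,\dots,X_r$ are annihilated by $dx_\perp$. For these vectors set $c_i=|f_i|$ and $\sigma_i=\sqrt{1-c_i^2}\ge|e_i|$. We claim that

$$|\chi(X_1,\dots,X_r)|\le\frac1r\sum_{i=1}^r\phi(c_i,\sigma_i),\qquad \phi=\begin{cases}\sqrt{A_1^2c^2+A_2^2\sigma^2}&\text{MN},\\ 2c+h\sigma&\text{MNa}.\end{cases}\tag{3.3}$$

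For MN, the left side is at most $A_1c_1c_2+A_2\sigma_1\sigma_2$, because $\zeta^2/\rho<A_2$. The Cauchy–Schwarz inequality bounds this by each of the two numbers $\phi(c_i,\sigma_i)$.

For MNa, Hadamard's inequality bounds the left side by

$$\sum_{\rm cyclic}c_1\big(\tfrac23c_2c_3+\kappa\sigma_2\sigma_3\big)+h\sigma_1\sigma_2\sigma_3 .$$

This implies (3.3), since $c_2c_3+\sigma_2\sigma_3\le1$ and, by appendix A.2, $0<\kappa\le\frac13$.

The appendix also proves that for $\rho>0$ and $c^2+\sigma^2=1$,

$$\phi(c,\sigma)^2<4\Phi'\Big[\Phi'+\frac{d-3}{\rho}+r\,\big(bc^2-|s|c\sigma\big)\Big].\tag{3.4}$$

Define $\xi\in[0,1]$ by $\xi=\frac12|\nabla x_\perp|^2$ for MN and $\xi=|\nabla x_\perp|$ for MNa. On the remaining frame vectors we have $|d^{d-2}x_\perp|\le\xi$ and $\sum_{i>r}|e_i|^2\le2(1-\xi)$. Completing the squares in $f_i$ for $i>r$ gives $\delta I_5\ge\int_M\rho\,W\sqrt{W^2-E^2}\;P$, where

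$$P=\Phi'(1+Z^2)+\frac{(d-3)\xi}{\rho}-(1-\xi)\frac{s^2}{2b}+\sum_{i=1}^r\Big[bc_i^2-|s|c_i\sigma_i-\frac{Z\xi}{r}\phi(c_i,\sigma_i)\Big].$$

This expression is affine in $\xi$, so it suffices to check the endpoints.

- At $\xi=0$, we have $P\ge2\Phi'-5s^2/4b>0$ by (2.6).
- At $\xi=1$, $P$ is an average of $r$ quadratic polynomials in $Z$ with leading coefficient $\Phi'$. Each has negative discriminant by (3.4).

Hence $P>0$ for $\rho>0$, and a solution must lie at the tip. There the pullback of $*_YH$ vanishes, so rescaling $x_\perp$ again forces $x_\perp$ to be constant. The four-manifold $M$ would then be immersed in $S^3$, which is impossible. This proves (b). ∎

### 3.3 Comparison with the proposed symmetric string

The configuration of [8] has cross-section $\mathcal I\times S^3$, with $\mathcal I$ an interval along $x_\perp$. Its reduced Lagrangian is proportional to the length of $\mathcal I$. That length was fixed in [8] by demanding $N$-ality, but it is a dynamical variable, and the action is not stationary under its rescaling.

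Theorem 2 shows that the configuration cannot be repaired by closing it up, bending it, or moving it off the tip. The theorem also covers the direct analogue of the symmetric brane of [7], a D5-brane wrapping the same sphere as the colour branes and surrounding the string. Thus no stationary electric D3- or D5-brane with compact cross-section provides a locally stable string with the symmetric tensions tabulated in [8].

## 4 The Quantum D3-brane in the MN/MNa Backgrounds

### 4.1 The geometry of the minimal string

Write $g=\cos\psi+\hat r\sin\psi$ with $\hat r\in S^2$. The minimal string has $\psi=\psi_k$ and

$$\theta=\sin\psi\,(\cos\psi\,d\hat r-\sin\psi\,K),\qquad K=\hat r\times d\hat r,\qquad \mathcal F=-\sin\psi\cos\psi\;d\Omega .\tag{4.1}$$

As vector fields on the unit sphere, $K^a=iL^a$, where $L^a$ is the orbital angular momentum. The sphere block of $\mathcal M^{-1}$ is $1+\cot\psi\,\epsilon$. The fluctuations therefore propagate on $\mathbb R^{1,1}\times S^2$ with unit radius for every $k$. Masses below are in units of $(N\alpha')^{-1/2}$.

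### 4.2 Bosonic fluctuations

Near the tip $B^a=\frac12t^a_{\alpha\beta}\,y^\alpha dy^\beta$. By (2.4), $B=-\frac13\,y\times dy$ for MN and $B=\frac16\,\mathrm{Im}(\bar y\,dy)$ for MNa. In both cases

$$i\,t^a=\tfrac23S^a ,\tag{4.2}$$

where the $S^a$ are spin matrices acting on $y$. They have spin 1 for MN, and consist of two copies of spin $\frac12$ for MNa.

Let $\psi=\psi_k+\varphi$ and $\mathcal F=(\psi-\psi_k-\sin\psi\cos\psi)\,d\Omega-\beta+\mathsf f$, where $\mathsf f=da$. The form $B$ enters both the induced metric and $\mathcal F$. On the unit sphere,

$$B\wedge d\hat r=\langle B,K\rangle\, d\Omega,\qquad B\wedge K=-\langle B,d\hat r\rangle\, d\Omega .$$

The two contributions of $B$ to $\sqrt{-\det\mathcal M}$ therefore combine as

$$-\sin\psi\,\langle\theta^a,B^a\rangle+\cos\psi\,\frac{B^a\wedge\theta^a}{d\Omega}=\sin\psi\,\langle K^a,B^a\rangle .$$

Up to total derivatives, the quadratic action is

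$$S_2=-\frac{T_k}{8\pi}\int d^2x\,d\Omega\,\Big[(\partial x_\perp)^2+(\partial y)^2+y\cdot\big(m_0^2+\tfrac23L\!\cdot\!S\big)y+(\partial\varphi)^2+2\varphi^2+4\varphi\,\mathsf f_S+\tfrac12\mathsf f_{\mu\nu}\mathsf f^{\mu\nu}\Big].\tag{4.3}$$

Here $\mathsf f_S$ is the component of $\mathsf f$ along $d\Omega$, and the contractions run over all four worldvolume directions.

The $(\varphi,\mathsf f_S)$ system is that of [4]. At spin $j\ge1$ its mass matrix is

$$\begin{pmatrix}j(j+1)+2&2\sqrt{j(j+1)}\\2\sqrt{j(j+1)}&j(j+1)\end{pmatrix},$$

with eigenvalues $j(j-1)$ and $(j+1)(j+2)$. At $j=0$ only $m^2=2$ occurs.

The rest of the gauge field gives a two-dimensional massive vector with $m^2=j(j+1)$ for each harmonic with $j\ge1$. Each such vector has one degree of freedom. The $j=0$ Maxwell field does not propagate.

Including $x_\perp$, these modes assemble into one tower:

$$m^2=l(l+1),\qquad\text{multiplicity }(d+1)(2l+1),\qquad l=0,1,2,\dots\tag{4.4}$$

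The modes of $y$ have

$$m^2=l(l+1)+\begin{cases}\frac89+\frac23\,\{l,\,-1,\,-l-1\},& j=l+1,\ l,\ l-1\quad\text{(MN)},\\[3pt] \frac7{12}+\frac13\,\{l,\,-l-1\},& j=l+\frac12,\ l-\frac12,\ \text{twice each}\quad\text{(MNa)}.\end{cases}\tag{4.5}$$

Each multiplet has $2j+1$ members, and only the largest $j$ occurs at $l=0$. All the values in (4.5) are positive.

### 4.3 Fermionic fluctuations

We use the $\kappa$-fixed quadratic action of Martucci, Rosseel, Van den Bleeken and Van Proeyen, eq. (30) of [14]. In the frame (2.7) there is no Ramond–Ramond flux, and $d\Phi=0$ at the tip. The Dirac operator acts on one Majorana–Weyl spinor and equals

$$\mathcal D=(\mathcal M^{-1})^{\mu\nu}\,\Gamma_\mu\Big(\nabla_\nu+\tfrac18H_{\nu mn}\Gamma^{mn}\Big)-\tfrac1{24}H_{mnp}\Gamma^{mnp}.\tag{4.6}$$

Take the frame $(e^a,dy^\alpha)$. At $y=0$,

$$de^a=-\epsilon_{abc}\,e^b\wedge e^c-\tfrac12t^a_{\alpha\beta}\,dy^\alpha\wedge dy^\beta .$$

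Along the tip the nonzero components of the spin connection and of $H$ are then

$$\omega_{c,ab}=-\epsilon_{abc},\qquad\omega_{c,\alpha\beta}=\tfrac12t^c_{\alpha\beta},\qquad H_{abc}=2\epsilon_{abc},\qquad H_{c\alpha\beta}=-t^c_{\alpha\beta}.$$

Thus $\omega+\frac12H=0$, and the parenthesis in (4.6) is an ordinary derivative. From (4.1) we also have $\theta^a_i(\mathcal M^{-1})^{ij}\partial_j=-K^a$.

Define Pauli matrices $\boldsymbol\sigma$ by $\Gamma_{ab}=i\epsilon_{abc}\sigma^c$, so that $i\Gamma_a=\Gamma_{123}\sigma^a$. Let $T^a=\frac{3i}8t^a_{\alpha\beta}\Gamma^{\alpha\beta}$, which is the lift of $S^a$ to spinors. Then

$$\mathcal D=\Gamma^t\partial_t+\Gamma^x\partial_x-\Gamma_{123}\,\mathsf M,\qquad \mathsf M=\boldsymbol\sigma\cdot L+\tfrac12+\tfrac13\,\boldsymbol\sigma\cdot T .\tag{4.7}$$

Since $\mathcal D^2=-\partial_t^2+\partial_x^2-\mathsf M^2$, the masses are the absolute values of the eigenvalues of $\mathsf M$.

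Each spherical harmonic gives eight two-dimensional Majorana fermions. They form the product of the $\boldsymbol\sigma$ doublet with the four-component spinor of the five directions $(x_\perp,y)$. Under $T$, this spinor consists of two doublets for MN, and of one doublet and two singlets for MNa.

On a singlet of $T$, the operator $\boldsymbol\sigma\cdot L$ equals $l$ or $-l-1$. Hence

$$m=l+\tfrac12,\qquad\text{multiplicity }2(2l+1).\tag{4.8}$$

On a doublet of $T$, the operator $\frac12+\frac13\boldsymbol\sigma\cdot T$ equals $0$ when $\frac12\boldsymbol\sigma+T$ has spin 0, and $\frac23$ when it has spin 1. These two sectors mix only at total spin $j=l\geq1$, where

$$\mathsf M=\begin{pmatrix}0&\sqrt{l(l+1)}\\ \sqrt{l(l+1)}&-\frac13\end{pmatrix}.$$

Each doublet therefore contributes the following masses.

| total spin $j$ | mass | range |
|---|---|---|
| $l+1$ | $l+\frac23$ | $l\ge0$ |
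| $l$ | $\sqrt{l(l+1)+\frac1{36}}-\frac16$ | $l\ge0$ |
| $l$ | $\sqrt{l(l+1)+\frac1{36}}+\frac16$ | $l\ge1$ |
| $l-1$ | $l+\frac13$ | $l\ge1$ |

There are two checks on this spectrum. First, it contains exactly $d-2$ massless Majorana fermions, which is the number of Goldstinos for four broken supercharges in MN and two in MNa. Second, the bosonic and fermionic masses were computed independently, yet for every $l$ they obey

$$\sum_Bm^2=\sum_Fm^2=(2l+1)\big[8l(l+1)+(r+1)m_0^2\big].\tag{4.9}$$

This parallels the sum rule for the fundamental string in [15].

### 4.4 Massless modes and the Lüscher term

We take the string to be closed, which avoids a choice of endpoint conditions. Let $\eta=+1$ for periodic fermions and $\eta=-1$ for antiperiodic ones. The part of the zero-point energy proportional to $L$ renormalizes the tension. The remainder is the standard free-field sum over the spectrum above:

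$$\Delta\mathcal E(L)=-\frac1\pi\sum_{n=1}^\infty\frac1n\Big[\sum_Bm\,K_1(nmL)-\eta^n\sum_Fm\,K_1(nmL)\Big].\tag{4.10}$$

Here $K_1$ is the modified Bessel function, and $mK_1(nmL)\to1/nL$ for a massless mode. The sum converges for every $L>0$ and is independent of $k$. At large $L$, up to exponentially small terms,

$$\Delta\mathcal E=-\frac{(d+1)\pi}{6L}+\frac{(d-2)\pi}{6L}=-\frac{\pi}{2L}\qquad(\eta=+1),\tag{4.11}$$

$$\Delta\mathcal E=-\frac{(d+1)\pi}{6L}-\frac{(d-2)\pi}{12L}=-\frac{\pi d}{4L}\qquad(\eta=-1).\tag{4.12}$$

For $p=3$, the formula of [8,9] corresponds to $d$ massless bosons and no massless fermions. It therefore fails in both backgrounds.

The count in [8] treats gauge-field components along the wrapped sphere as massless scalars, but the sphere has no harmonic one-forms. The massless bosons in (4.4) are instead the $d-2$ translations and the three displacements of the sphere within $S^3$. The latter are $j=1$ modes, so a truncation to fields constant on the sphere misses them.

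Equations (4.10)–(4.12) are one-loop results. As for the fundamental string [15], the three orientational modes are expected to acquire an exponentially small nonperturbative mass. They would then drop out of the Lüscher term at exponentially large $L$. We have not derived this effect.

## 5 Conclusions

In the MN and MNa backgrounds, the sine law is the exact minimum of the D3-brane energy at fixed $N$-ality. Its minimizer is also the only stable connected electric string made from a D3- or a D5-brane. Its full spectrum is independent of $k$, and gives the Lüscher terms (4.11) and (4.12).

These are statements about the abelian probe action. Theorem 1 allows arbitrary flux on the D3-brane, whereas Theorem 2 assumes purely electric flux. We have not treated D5-branes with magnetic flux, non-abelian configurations, or $\alpha'$ corrections. A metastable symmetric $k$-string, if one exists in these models, must lie outside the class covered by Theorem 2.

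## Appendix A: Inequalities for the Backgrounds

We prove (2.5), (2.6) and (3.4). Using $c^2+\sigma^2=1$, the right side of (3.4) minus its left side is a quadratic form

$$N_1c^2-2N_0\,c\sigma+N_2\sigma^2 .$$

It suffices to show that $N_1>0$ and $N_1N_2>N_0^2$.

### A.1 The MN background

*Proof of (2.5).* Let $\vartheta=\tanh\rho$. From (2.3),

$$4R^2+(1-w)^2=4\rho\vartheta,\qquad w=\rho(1-\vartheta^2)/\vartheta .$$

Since $\rho>\vartheta+\vartheta^3/3$, we get $0<1-w<\vartheta^2$ and then $R>\vartheta$. The first identity also says that $1+u^2=\rho\vartheta/R^2$. Therefore

$$\frac{W^2}{(1+u^2)^2}=\frac{R^3\sinh\rho\cosh\rho}{\rho^2\vartheta^2}>\frac{\sinh^2\rho}{\rho^2}>1 .$$

As $r=2$, this gives both parts of (2.5).

*Proof of (2.6).* Put $\delta=1-\zeta^2$, $\nu=\kappa/2$ and $a=w^2(1-\nu)^2$. Differentiating (2.3) gives $w'=-2w\zeta$ and $\zeta'=\kappa\delta=2(\delta-\zeta/\rho)$. It follows that

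$$\frac\zeta\rho=(1-\nu)\delta,\quad \Phi'=(1+\nu)\zeta,\quad b=\frac1\rho-2\nu\zeta,\quad s^2=a\delta,\quad 4\nu\zeta^2=\big[(1-\nu)^2-a\big]\delta .\tag{A.1}$$

We have $0<\nu\le\frac13$. With $\lambda=2\rho$, the upper bound is equivalent to $\lambda\sinh\lambda\cosh\lambda+\lambda^2-2\sinh^2\lambda\ge0$, and this function has nonnegative Taylor coefficients. Also $R>\vartheta>\rho w$ gives $\delta>w^2$, so $a+\zeta^2<1$.

From (A.1),

$$\Phi'b=\tfrac12(1+\nu)(1-\nu^2+a)\,\delta>a\delta=s^2,$$

which proves (2.6).

*Proof of (3.4).* Substituting (A.1), and using $(2+3\nu)(1-\nu)^2\le2$ and $A_2\le1+\nu$, we obtain

$$\begin{aligned}N_1&=4\Phi'\big(\Phi'+\rho^{-1}+2b\big)-A_1^2\\ &=\delta\Big[4+4\nu(1-3\nu)-(1-\nu)^2\delta-(2+3\nu)\big((1-\nu)^2-a\big)\Big]\ \ge\ (1+2a)\,\delta,\\ N_2&=4(1+\nu)^2\zeta^2+4(1-\nu^2)\delta-A_2^2\ \ge\ (1+\nu)^2(1+2\zeta^2),\\ N_0^2&=16\Phi'^2s^2=16(1+\nu)^2\zeta^2a\,\delta .\end{aligned}$$

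Because $a+\zeta^2<1$,

$$(1+2a)(1+2\zeta^2)>3(a+\zeta^2)^2+4a\zeta^2\ge16a\zeta^2 .$$

Hence $N_1N_2>N_0^2$.

*The six-form potential.* With $\omega_+=dn^a\wedge e^a$, the Maurer–Cartan equations give

$$de_\parallel=w\,\omega_+-2\omega_e+\kappa\,\omega_f,\qquad d\omega_f=2b\,d\rho\wedge\omega_f,\qquad d\omega_e=-\frac wR\,f^a\wedge e^a\wedge e_\parallel+\frac{w'}2\,d\rho\wedge\omega_+ .$$

Consider the two-form

$$\gamma=W^2\big[\zeta(\omega_f+\omega_e)-\zeta^2\,d\rho\wedge e_\parallel\big],\tag{A.2}$$

which is smooth at the tip. By (A.1),

$$d\gamma=W^2\big[d\rho\wedge(2\omega_f+\kappa\omega_e)-s\,f^a\wedge e^a\wedge e_\parallel\big]=\pm W^2*_YH .$$

The $C_6$ term is thus $\pm\int_M dx^2\wedge dx^3\wedge\gamma$. Its variation along $\rho\partial_\rho+\frac12x_\perp\!\cdot\partial_\perp$ is obtained by replacing $\gamma$ with $\gamma+\rho\,\iota_{\partial_\rho}d\gamma=\rho W^2\chi$. This is the form $\chi$ used in section 3.2.

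### A.2 The MNa background

We use the BPS equations of [2] in the form (2.37)–(2.45) of [16], specialized to the MNa solution. Define

$$z=\frac{1-w}{R^2},\qquad p=\frac{z(1-w)(2+w)}{12},\qquad t_0=\frac{3+2w+w^2}{8},\qquad t_1=t_0+\frac{p(2+w)}4 .$$

Then $\kappa=\frac12z(1+w)$, and the equations read

$$(R^2)'=\frac{R\,\mathcal R}{\mathcal N},\qquad w'=\frac{R\,\mathcal W}{\mathcal N},\qquad \Phi'=\frac{R\,\mathcal P}{\mathcal N},\tag{A.3}$$

where $\mathcal N>0$ and

$$\begin{aligned}\mathcal R&=\tfrac43+\tfrac23w^2+\tfrac83z(1-w)t_0+6p^2,&\quad \mathcal W&=2p(2+\kappa)-2w\big(\tfrac23-\kappa\big),\\ \mathcal P&=\tfrac23-z^2t_1,& \mathcal N^2&=R^2\big(\tfrac23+\kappa\big)^2+(w-p)^2=\tfrac12\mathcal R+\tfrac23R^2\mathcal P .\end{aligned}$$

Suppose that $0\le w\le1$ and $0\le z\le\frac13$. Then

$$\kappa\le\tfrac13,\qquad p\le\min\big\{\tfrac1{18},\tfrac{1-w}{12}\big\},\qquad \tfrac38\le t_0\le\tfrac38(1+w),\qquad t_1\le t_0+\tfrac{1-w}{16}.$$

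These bounds imply

$$t_1\le\min\big\{\tfrac34,\tfrac32t_0\big\},\qquad \tfrac7{12}\le\mathcal P\le\tfrac23,\qquad \tfrac43\le\mathcal R\le2 .\tag{A.4}$$

*An invariant region.* We claim that for all $\rho>0$,

$$0<w<1,\qquad \tfrac13w<z<\tfrac13 .\tag{A.5}$$

The regular power series solution of (A.3) has $z=\frac13-\frac1{12}(1-w)+\dots$, so (A.5) holds for small $\rho$. While it holds, $R$ increases. The solution cannot return to the corner $w=1$, $z=\frac13$, because $w=1$ with $R>0$ means $z=0$. On the rest of the boundary the flow points strictly inward:

- At $w=0$, we have $\mathcal W>0$.
- At $z=\frac13$, the derivative of $R^2-3(1-w)$ has the sign of
$$\mathcal R+3\mathcal W\ge\tfrac43+\tfrac23w^2+\tfrac13(1-w)-w(3-w)=\tfrac53(1-w)^2>0 .$$
- At $z=\frac13w$, we have $p\le\frac1{12}w(1-w)$. The derivative of $3(1-w)-wR^2$ has the sign of
$$-\frac{3\mathcal W}w-w\mathcal R\ge4-w-w^2-\tfrac76(1-w)-2w=(1-w)\big(\tfrac{17}6+w\big)>0 .$$

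This proves (A.5). In this region $3\mathcal W\le14p\le\frac79$ and $-3\mathcal W\le w(4-w-w^2)$. The last function is concave and lies below its tangent $\frac{28}{27}+\frac43w$ at $w=\frac23$. Hence

$$3|\mathcal W|\le\tfrac{10}9+\tfrac43w .\tag{A.6}$$

*Proof of (2.5) and (2.6).* We have $d\Phi/dR^2=\mathcal P/\mathcal R\ge\frac7{24}$ and $u^2=z^2R^2/4\le R^2/36$. Thus $W\ge1+10u^2$, which gives (2.5).

The signs of $\Phi'$ and $b$ follow from (A.4). The inequality $s^2<\Phi'b$ is equivalent to $\mathcal W^2<2\mathcal P\mathcal R$. This holds because $|\mathcal W|<1$ and $2\mathcal P\mathcal R\ge\frac{14}9$.

*Proof of (3.4).* Here

$$N_1=4\Phi'^2+12\Phi'b-4,\qquad N_2=4\Phi'^2-h^2,\qquad N_0=2h+6\Phi'|s| .$$

By (A.3) and (A.4),

$$\mathcal N^2N_1=(6\mathcal P-2)\mathcal R-4\mathcal P\,z(1-w)t_1\ \ge\ \tfrac32\mathcal R-4z(1-w)t_0\ \ge\ 2+w^2 .$$

Write $h=R\hat h$, so that $\hat h=\frac12z^2(2+w)\le\frac16$. The second expression for $\mathcal N^2$ gives $z^2\mathcal N^2\le(7-4w)/27$, and hence $\mathcal N^2\hat h\le\frac7{27}$. With (A.4) and (A.6),

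$$\frac{N_2}{\Phi'^2}=4-\frac{\mathcal N^2\hat h^2}{\mathcal P^2}\ge4-\frac8{63}>\frac{34}9,\qquad \frac{\mathcal NN_0}{\Phi'}=\frac{2\mathcal N^2\hat h}{\mathcal P}+3|\mathcal W|\le2+\frac43w .$$

The Cauchy–Schwarz inequality gives $(2+\frac43w)^2\le\frac{34}9(2+w^2)$. Therefore $N_1N_2>N_0^2$. ∎
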